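\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Liouville theorems with a potential]{Sharp Liouville theorems under a bound on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi>0$, $\dv(\varphi^2\nabla\sigma)=0$ in $\R^N$ and $\int_{B_R}(\varphi\sigma)^2\le\Psi(R)$. Villegas characterized the functions $\Psi$ that force $\sigma$ to be constant, by a condition which is explicit when $\Psi$ is convex. For $N\ge2$ we give an explicit necessary and sufficient condition for every $\Psi$ and under every bound $|x|\,|\Delta\varphi/\varphi|^{1/2}\le\omega(|x|)+O(1)$ with $\omega$ nondecreasing. Without such a bound the condition is $\int_1^\infty r\,dr/\inf_{s\ge r}\Psi(s)=\infty$. For $N\geq3$ it remains necessary when $\varphi$, $\sigma$ and $\Delta\varphi/\varphi$ are smooth and bounded. A bound on the potential improves the Liouville theorem if and only if $\int_1^\infty\omega e^{-\pi\omega/2}\,dr/r=\infty$. To leading order, the borderline potential is therefore $\frac{4}{\pi^2}|x|^{-2}(\log\log|x|)^2$.
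\end{abstract}
\maketitle

\section{Introduction and main results}

De Giorgi conjectured that, for $N\le8$, bounded solutions of $-\Delta u=u-u^3$ in $\R^N$ with $\partial_Nu>0$ depend on one variable only. The cases $N=2$ and $N=3$ are due to Ghoussoub and Gui \cite{GG} and to Ambrosio and Cabr\'e \cite{AC}. Recent preprints treat $N=4$ \cite{CF,LL} and dimensions up to eight \cite{O}. The proofs for $N\le3$ rest on a linear result of Berestycki, Caffarelli and Nirenberg.

\begin{theorem}[\cite{BCN,AC}]\label{bcn}
Let $0<\varphi\in L^\infty_{loc}(\R^N)$, and let $\sigma\in H^1_{loc}(\R^N)$ be a weak solution of
\begin{equation}\label{ine}
\sigma\dv(\varphi^2\nabla\sigma)\ge0\quad\text{in }\R^N.
\end{equation}
Then $\sigma$ is constant provided that, with $\Psi(R)=CR^2$,
\begin{equation}\label{growth}
\int_{B_R}(\varphi\sigma)^2\le\Psi(R)\quad\text{for all }R\ge1.
\end{equation}
\end{theorem}

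One applies it to $\varphi=\partial_Nu$ and $\sigma=\partial_iu/\partial_Nu$. This pair has more structure than the theorem requires. It satisfies
\begin{equation}\label{equ}
\dv(\varphi^2\nabla\sigma)=0\quad\text{in }\R^N,
\end{equation}
and $\varphi$ and $\varphi\sigma$ are bounded solutions of $\Delta w=Vw$, where the \emph{potential}
$$V:=\Delta\varphi/\varphi$$
is smooth and bounded. We ask how much growth can be allowed in \eqref{growth} when information of this kind is available. Throughout, $0<\Psi\in C([1,\infty))$, and $\omega:[1,\infty)\to[1,\infty)$ is continuous and nondecreasing. The first two definitions below are those of \cite{V}.

\medskip
{\bf Properties (P) and (P').} $\Psi$ has property (P) if Theorem \ref{bcn} holds with this $\Psi$. It has property (P') if the same is true with \eqref{equ} in place of \eqref{ine}.

\medskip
{\bf Property (P$_\omega$).} $\Psi$ has property (P$_\omega$) if $\sigma$ is constant whenever $\varphi>0$ and $\sigma$ belong to $C^2(\R^N)$ and satisfy \eqref{growth}, \eqref{equ} and
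\begin{equation}\label{pot}
\sup_{|x|\ge1}\Big(|x|\,|V(x)|^{1/2}-\omega(|x|)\Big)<\infty .
\end{equation}

Alberti, Ambrosio and Cabr\'e \cite{AAC} asked for the largest $\gamma_N$ such that $CR^{\gamma_N}$ has (P'). Upper bounds came from the examples of Ghoussoub and Gui \cite{GG}, of Barlow \cite{B}, who found a nonconstant $\sigma$ with $V$ and $\varphi\sigma$ bounded for every $N\ge3$, and of Moradifam \cite{M}, who obtained $\gamma_N<3$ for $N\ge4$. Villegas \cite{V0} proved that $\gamma_N=2$. In \cite{V} he showed that (P) and (P') are both equivalent to the divergence of $\int_1^\infty1/h'$ for all continuous nondecreasing $h$ with $0\le h\le\Psi$, and that it suffices to test $h=\Psi$ if $\Psi'>0$ and $\Psi$ is eventually convex. In his examples $\varphi\sigma$ is unbounded, and no condition is placed on $V$.

Our results are stated in terms of
$$\Psi_*(r):=\inf_{s\ge r}\Psi(s),\qquad T(R):=\int_R^\infty\frac{r\,dr}{\Psi_*(r)}\in(0,\infty],$$
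where $1/0=\infty$, and of
$$K(R):=\int_1^R\omega(r)\,e^{-\pi\omega(r)/2}\,\frac{dr}{r}.$$

\begin{theorem}\label{general}
Let $N\ge2$. For all $\Psi$ and $\omega$, the following are equivalent:
\begin{enumerate}
\item[i)] $\Psi$ has property {\rm(P$_\omega$)}.
\item[ii)] $\displaystyle\limsup_{R\to\infty}e^{\varepsilon K(R)}\,T(R)=\infty$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

The case of bounded $K$ leads to an explicit form of the theorem of \cite{V}, with no convexity or monotonicity assumption, and with counterexamples in a much smaller class.

\begin{theorem}\label{explicit}
Let $N\ge1$. For every $\Psi$, the following are equivalent:
\begin{enumerate}
\item[i)] $\Psi$ has property {\rm(P)}.
\item[ii)] $\Psi$ has property {\rm(P')}.
\item[iii)] $\displaystyle\int_1^\infty\frac{r\,dr}{\Psi_*(r)}=\infty$.
\end{enumerate}
If iii) fails, there are smooth functions $\varphi>0$ and $\sigma$ satisfying \eqref{equ} such that $\sigma$ changes sign, $|\sigma|\le1$, $\int_{B_R}\varphi^2\le\Psi(R)$ for all $R\ge1$, and $V\to0$ at infinity. If $N\ge3$, one can also have $\varphi\to0$ at infinity.
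\end{theorem}

Thus, for $N\ge3$, the boundedness of $\varphi$, $\varphi\sigma$ and $V$ does not enlarge the set of admissible $\Psi$ at all. The next statement identifies the bounds on $V$ that do.

\begin{corollary}\label{cor}
Let $N\ge2$.
\begin{enumerate}
\item[a)] Properties {\rm(P$_\omega$)} and {\rm(P)} hold for the same functions $\Psi$ if and only if $K(\infty)<\infty$.
\item[b)] If $\omega\equiv1$, so that \eqref{pot} means $V=O(|x|^{-2})$, then $\Psi$ has {\rm(P$_\omega$)} if and only if $\liminf_{R\to\infty}\log\Psi(R)/\log R\le2$.
\item[c)] Let $\gamma_N(M)$ be the supremum of the exponents $\gamma$ such that $\sigma$ is constant for all $C^2$ pairs satisfying \eqref{equ}, $\int_{B_R}(\varphi\sigma)^2=O(R^\gamma)$, and $|V|\le M^2|x|^{-2}$ for $|x|\ge1$. There are $c,C,M_0>0$, depending only on $N$, such that
$$cMe^{-\pi M/2}\le\gamma_N(M)-2\le CMe^{-\pi M/2}\quad\text{for }M\ge M_0.$$
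\end{enumerate}
\end{corollary}

\begin{remark}
If $\omega(r)=\frac2\pi(\log\log r+b\log\log\log r)$ for large $r$, then $K(\infty)<\infty$ exactly when $b>2$. For $b=0$, all the functions $R^2(1+\log R)^p$ have (P$_\omega$), although they have (P) only for $p\le1$. If $\omega(r)=\alpha\log\log r$ for large $r$, with $0<\alpha<2/\pi$, then $R^2\exp((\log R)^p)$, $p>0$, has (P$_\omega$) exactly when $p\le1-\pi\alpha/2$.
\end{remark}

\begin{remark}
Several ingredients are known. The sufficiency of iii) in Theorem \ref{explicit}, and Lemma \ref{upper} which gives it, are classical in nature: see Karp \cite{K}, Sturm \cite{S}, Moschini \cite{MO} and, recently, \cite[Appendix A]{CMR}. For $V=O(|x|^{-2})$, Liouville theorems based on the Harnack inequality on annuli go back at least to Pinchover \cite{P}. The idea of building a counterexample from weakly connected transient regions is Barlow's \cite{B}. The main work here is to find the exact order of the weakest connection that \eqref{pot} permits. It is attained by two potential wells at antipodal points of each sphere $\partial B_r$, and the number $\pi$ is their angular distance. We do not claim that our examples come from solutions of a semilinear equation.
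\end{remark}

\section{Proof of Theorem \ref{general}}

Put $d=N-1$, $m=(N-2)/2$, and write $x=e^t\xi$ with $\xi\in S:=S^d$. A subscript $c$ denotes differential operators on the cylinder $\R\times S$, where integrals are taken with respect to $dt\,d\xi$. If $\phi=|x|^m\varphi$, then
\begin{equation}\label{cyl}
W:=\frac{\Delta_c\phi}{\phi}=|x|^2V+m^2,\qquad \dv_c(\phi^2\nabla_c\sigma)=|x|^N\dv(\varphi^2\nabla\sigma),
\end{equation}
and $\varphi^2|\nabla\sigma|^2dx=\phi^2|\nabla_c\sigma|^2dt\,d\xi$. We set
$$E(R):=\int_{B_R}\varphi^2|\nabla\sigma|^2,\qquad\mathcal E(t):=E(e^t),\qquad\kappa(t):=\omega(e^t)e^{-\pi\omega(e^t)/2}.$$
The function $\kappa$ is nonincreasing, $0<\kappa<1$, and $K(e^t)=\int_0^t\kappa$.

\medskip
{\it\textbf{Proof of ii)$\Rightarrow$i)}}

We compare an upper bound for $E$ with a lower bound.

\begin{lemma}\label{upper}
Let $N\geq1$, and let $0<\varphi\in L^\infty_{loc}$ and $\sigma\in H^1_{loc}$ satisfy \eqref{ine} and \eqref{growth}. Then $E(R)\le24/T(2R)$ for all $R\ge1$.
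\end{lemma}

\begin{proof}
The left side of \eqref{growth} is nondecreasing, so \eqref{growth} holds with $\Psi_*$ in place of $\Psi$. Either $\Psi_*\equiv0$, in which case $\sigma=0$, or $\Psi_*>0$. In the second case let $r_j=2^jR$, $b_j=r_j^2/\Psi_*(r_{j+1})$ and $s_n=\sum_{j=0}^{n-1}b_j$. Let $\eta$ be radial, equal to $1$ in $B_R$ and to $0$ outside $B_{r_n}$, and decreasing linearly by $b_j/s_n$ on each $[r_j,r_{j+1}]$. Testing \eqref{ine} with $\eta^2$ and using the Cauchy--Schwarz inequality,
$$E(R)\le4\int(\varphi\sigma)^2|\nabla\eta|^2\le\frac4{s_n^2}\sum_{j<n}\frac{b_j^2}{r_j^2}\Psi_*(r_{j+1})=\frac4{s_n}.$$
Since $\int_{r_{j+1}}^{r_{j+2}}r\,dr/\Psi_*\le6b_j$, the lemma follows as $n\to\infty$.
\end{proof}

\begin{proposition}\label{lower}
Let $\varphi>0$ and $\sigma$ be $C^2$ functions satisfying \eqref{equ}. Let $k\ge16$, $h=k^{-1/2}$, and assume that $|W|\le k^2$ for $|t-t_0|\le2h$. Then
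$$\mathcal E(t_0+2h)\ge\big(1+c\,k^{1/2}e^{-\pi k/2}\big)\,\mathcal E(t_0-2h),\qquad c=c(N)>0.$$
\end{proposition}

\begin{proof}
All constants depend only on $N$. By scaling we may take $t_0=0$. Let
$$\Omega=(-2h,2h)\times S,\qquad\Omega'=(-h,h)\times S,\qquad\mu=(k^2+k-W)\phi>0,$$
and $J=\mathcal E(2h)-\mathcal E(-2h)=\int_\Omega\phi^2|\nabla_c\sigma|^2$. For every constant $a$, equation \eqref{equ} gives
\begin{equation}\label{square}
\Delta_c\big(\phi(\sigma-a)^2\big)=W\phi(\sigma-a)^2+2\phi|\nabla_c\sigma|^2.
\end{equation}

\emph{Step 1.} Let $G$ be the Dirichlet Green function of $L=-\Delta_c+k^2+k$ in $\Omega$. We claim that
\begin{equation}\label{green}
G\ge c\,k^{d-3/2}e^{-\pi k}\quad\text{on }\Omega'\times\Omega'.
\end{equation}
We have $G=\int_0^\infty e^{-(k^2+k)s}p_s^I\,p_s^S\,ds$, where $p^I_s$ is the Dirichlet heat kernel of $(-2h,2h)$ and $p^S_s$ is the heat kernel of $S$. By \cite[Theorem 1]{NSS}, for two points of $S$ at distance $\theta\in[0,\pi]$ and for $0<s\le1$,
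$$p_s^S\ge c\,(s+\pi-\theta)^{-(d-1)/2}s^{-d/2}e^{-\theta^2/4s}.$$
Since $\pi^2-\theta^2\ge\pi(\pi-\theta)$ and $(1+y)^{-(d-1)/2}e^{\pi y/4}\ge c$ for $y\ge0$, it follows that $p_s^S\ge c\,s^{1/2-d}e^{-\pi^2/4s}$ on $S\times S$. Restrict the integral to $s_0\le s\le s_0+k^{-3/2}$, where $s_0=\pi/(2k)$. There $\pi/2\le ks\le2$, so $p^I_s\ge ck^{1/2}$ on $(-h,h)^2$ by scaling. Moreover,
$$k^2s+\frac{\pi^2}{4s}=\pi k+\frac{k^2(s-s_0)^2}{s}\le\pi k+1.$$
Hence $G\ge ck^{-3/2}k^{1/2}k^{d-1/2}e^{-\pi k}$, which is \eqref{green}.

\emph{Step 2.} By the maximum principle, $\int_\Omega G(X,\cdot)Lv\le v(X)$ for all $X\in\Omega$ and $0\le v\in C^2(\overline\Omega)$. Taking $v=\phi$, and then $v=\phi(\sigma-\sigma(X))^2$, we obtain from \eqref{square}
$$\int_\Omega G(X,\cdot)\mu\le\phi(X),\qquad\int_\Omega G(X,\cdot)(\sigma-\sigma(X))^2\mu\le2\int_\Omega G(X,\cdot)\phi|\nabla_c\sigma|^2.$$
Integrate the second inequality against $\mu(X)\,dX$. By the first one and the symmetry of $G$,
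$$\int_\Omega\int_\Omega G(X,X')\big(\sigma(X)-\sigma(X')\big)^2\mu(X)\mu(X')\,dX\,dX'\le2J.$$
From now on let $a$ be the mean of $\sigma$ over $\Omega'$ with weight $\mu$. Then \eqref{green} yields
\begin{equation}\label{var}
\int_{\Omega'}\mu\ \int_{\Omega'}(\sigma-a)^2\mu\le Ck^{3/2-d}e^{\pi k}J.
\end{equation}

\emph{Step 3.} Let $\beta(t)=(1-kt^2)^2$ on $[-h,h]$. Then $0\le\beta\le1$, $\beta''\le8k$, and $\beta=\beta'=0$ at $\pm h$. Both $v_1=\phi$ and $v_2=\phi(\sigma-a)^2$ satisfy $Wv_i\le\Delta_cv_i$. Therefore
$$k^2\int_{\Omega'}\beta v_i\le\int_{\Omega'}\big((k^2-W)\beta+\beta''\big)v_i\le8\int_{\Omega'}(k^2+k-W)v_i.$$
With $A_i(t)=\int_Sv_i(t,\xi)\,d\xi$, estimate \eqref{var} gives
\begin{equation}\label{AA}
\int_{-h}^h\beta A_1\int_{-h}^h\beta A_2\le Ck^{-d-5/2}e^{\pi k}J.
\end{equation}

\emph{Step 4.} The divergence theorem in $B_{e^t}$ gives $\mathcal E(t)=\int_S\phi^2(\sigma-a)\sigma_t\,d\xi$. As $|W|\le k^2$, the Harnack inequality on balls of radius $1/k$ gives $\max_S\phi(t,\cdot)\le Ck^dA_1(t)$ for $|t|\le h$. By the Cauchy--Schwarz inequality,
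$$\mathcal E(-2h)^2\le\mathcal E(t)^2\le Ck^dA_1(t)A_2(t)\,\mathcal E'(t),\qquad|t|\le h.$$
Take cube roots, integrate against $\beta$, and apply H\"older's inequality with three equal exponents. Since $\int\beta\ge ck^{-1/2}$ and $\int\beta\mathcal E'\le J$, we obtain from \eqref{AA}
$$k^{-3/2}\,\mathcal E(-2h)^2\le Ck^{-5/2}e^{\pi k}J^2.$$
This is the assertion.
\end{proof}

Now suppose that \eqref{growth}, \eqref{equ} and \eqref{pot} hold and that $\sigma$ is not constant. Choose $C_1\ge16$ with $|W|\le(\omega(e^t)+C_1)^2$ for $t\ge0$, and put $k_j=\omega(e^{j+1})+C_1$. The interval $[j,j+1]$ contains at least $k_j^{1/2}/8$ nonoverlapping intervals of length $4k_j^{-1/2}$. Hence Proposition \ref{lower} gives
\begin{equation}\label{step}
\mathcal E(j+1)\ge\big(1+c\,k_je^{-\pi k_j/2}\big)\mathcal E(j),\qquad j=0,1,\dots
\end{equation}
Here $k_je^{-\pi k_j/2}\ge e^{-\pi C_1/2}\int_{j+1}^{j+2}\kappa$, and $\mathcal E(j)>0$ for large $j$. Since $\kappa<1$, there are $c,\varepsilon>0$ such that $E(R)\ge ce^{\varepsilon K(2R)}$ for large $R$. By Lemma \ref{upper}, $e^{\varepsilon K}T$ is bounded at infinity, so ii) fails.

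\medskip
{\it\textbf{Proof of i)$\Rightarrow$ii)}}

Assume that ii) fails. Then $\Psi_*>0$ and $T\le Ce^{-\varepsilon K}$ on $[1,\infty)$ for some $\varepsilon\in(0,1/8]$. We construct a pair that violates (P$_\omega$), beginning with a regularization of the data.

\begin{lemma}\label{reg}
There is an integrable function $0<q\in C^\infty(\R)$ with
\begin{equation}\label{q}
|q'|\le q/4,\qquad|q''|\le q,
\end{equation}
such that, with $Q(t)=\int_t^\infty q$ and $\rho=q/Q$, for some $c>0$ and all $t\ge0$,
$$q(t)\ge c\,e^{2t}/\Psi(e^t),\qquad\rho(t)\ge c\,\kappa(t).$$
If $K(\infty)<\infty$, then also $q\ge c\kappa$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Define
$$p(s)=\frac{e^{2s}}{\Psi_*(e^s)}+\kappa(s)e^{-\varepsilon K(e^s)},\qquad q(t)=\int_0^\infty\frac{p(s)\,ds}{\cosh((t-s)/4)}.$$
The function $P(t)=\int_{\max(t,0)}^\infty p$ satisfies $P(t)\le Ce^{-\varepsilon K(e^t)}$ for $t\ge0$. So $q$ is well defined and integrable, and it inherits \eqref{q} from the kernel. For $t\ge1$ we have $p\ge e^{-2}p(t)$ on $[t-1,t]$, and $p$ is bounded on $[0,1]$. Hence $q\ge cp$ on $[0,\infty)$. Finally, $t\mapsto K(e^t)$ is $1$-Lipschitz, so for $t\geq0$
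$$Q(t)=\int_\R\frac{P(t-y)}{\cosh(y/4)}\,dy\le Ce^{-\varepsilon K(e^t)}\int_\R\frac{e^{|y|/8}}{\cosh(y/4)}\,dy\le Ce^{-\varepsilon K(e^t)}.$$
The three lower bounds follow.
\end{proof}

By \eqref{q}, $q(s)\ge q(t)e^{-|t-s|/4}$. Thus $\rho\le1/4$, and the first two derivatives of $\log q$ and $\log\rho$ are bounded by absolute constants. For a small $\delta=\delta(N)>0$, to be fixed below, define $k=k(t)>1$ for $t\ge0$ by
\begin{equation}\label{k}
ke^{-\pi k/2}=\begin{cases}\delta q/Q(0)&\text{if }K(\infty)<\infty\quad\text{(Case 1)},\\ \delta\rho&\text{if }K(\infty)=\infty\quad\text{(Case 2)}.\end{cases}
\end{equation}
In both cases $ke^{-\pi k/2}\le\delta\rho\le\delta/4$, so $k_0:=\inf k$ is as large as we wish when $\delta$ is small. The derivative of $\log(se^{-\pi s/2})$ is less than $-1/2$ for $s\ge1$. Hence $k'$ and $k''$ are bounded by absolute constants. Lemma \ref{reg} and the bound $q(t)\ge q(0)e^{-t/4}$ also give
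\begin{equation}\label{kom}
k(t)\le\omega(e^t)+O(1),\qquad k(t)=O(1+t).
\end{equation}

Let $A=A(N)\geq1$ be the constant chosen in the next proof, and take $\delta$ so small that $k_0\ge4A$. On $[0,\infty)\times S$ define
$$\lambda=\sqrt{1-A^2/k^2},\qquad\ell=\arcsin(\lambda\xi_N),\qquad z=\cos\ell\ge A/k,$$
$$Y=k^{1/2}e^{-\pi k/2}z^{-m}\cosh(k\ell),\qquad\phi_0=q^{-1/2}Y,\qquad\zeta=\tanh(k\ell),$$
$$U=\frac{\dv_c(\phi_0^2\nabla_c\zeta)}{\phi_0^2\zeta}=\frac{\Delta_c(\phi_0\zeta)}{\phi_0\zeta}-\frac{\Delta_c\phi_0}{\phi_0}.$$
Thus $\ell$ is the latitude, smoothed near the poles. All these functions are smooth. For $U$ this holds because $\dv_c(\phi_0^2\nabla_c\zeta)$ is odd in $\xi_N$, while $\zeta/\xi_N$ is smooth and positive. The functions $\phi_0$ and $U$ are even in $\xi_N$. In the next two lemmas, constants depend only on $N$.

\begin{lemma}\label{profile}
For all $t\ge0$ we have
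$$|\Delta_c\phi_0|\le(k^2+C)\phi_0,\qquad|U|\le C,\qquad Y\le Ck^{d/2},$$
$$c\le\int_SY^2\zeta^2\le\int_SY^2\le C,\qquad\int_SY^2\big(|U|+|\nabla_c\zeta|^2\big)\le Ck^2e^{-\pi k}.$$
\end{lemma}

\begin{proof}
Put $b=A^2/(kz)^2\in(0,1]$. From $|\nabla_S\xi_N|^2=1-\xi_N^2$ and $\Delta_S\xi_N=-d\,\xi_N$ we get
$$|\nabla_S\ell|^2=1-b,\qquad\Delta_S\ell=-(2m+b)\tan\ell.$$
If $H(\ell)$ is $\cosh(k\ell)$ or $\sinh(k\ell)$, and $F=z^{-m}H$, it follows that
\begin{equation}\label{F}
\frac{\Delta_SF}{F}=(1-b)\Big(k^2+\frac m{z^2}+m^2\tan^2\ell\Big)-m(2m+b)\tan^2\ell-d\,b\,\frac{H'}{H}\tan\ell.
\end{equation}
Note that $bk^2=A^2/z^2$ and $bk/z\le A/z^2$. For $H=\cosh(k\ell)$, the right side of \eqref{F} is therefore $k^2-z^{-2}(A^2+O(A))$, with an implied constant depending only on $N$. Fix $A$ so large that the last bracket lies in $[0,2A^2]$. Then $|\Delta_SY|\le k^2Y$.

Only the last term of \eqref{F} depends on $H$. Since $|\ell|\le C|\tanh(k\ell)|$, the contribution of $\Delta_S$ to $U$ has absolute value
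$$\frac{d\,bk\,|\tan\ell|}{|\tanh(k\ell)|\cosh^2(k\ell)}\le\frac{C}{z^2\cosh^2(k\ell)}.$$

We turn to the $t$-derivatives. We have $\lambda',\lambda''=O(k^{-3})$ and $\ell_t=(\lambda'/\lambda)\tan\ell$. Hence $\ell_t,\ell_{tt}=O(k^{-2}|\ell|)$ and $(k\ell)_t,(k\ell)_{tt}=O(|\ell|)$. It follows that the first two $t$-derivatives of $\log\phi_0$ are bounded, and that $|\zeta_t|+|\zeta_{tt}|\le C|\zeta|\cosh^{-2}(k\ell)$. This proves the bound on $\Delta_c\phi_0$, and also
\begin{equation}\label{U}
|U|\le\frac{C}{z^2\cosh^2(k\ell)},\qquad|\nabla_c\zeta|\le\frac{Ck}{\cosh^2(k\ell)}.
\end{equation}
In particular $|U|\le C$, because $z^{-2}\le2$ where $|\ell|\le\pi/4$, and $z^{-2}\le k^2$ everywhere.

On the upper hemisphere write $\xi=(\xi'\sin\theta,\cos\theta)$, with $0\le\theta\le\pi/2$ and $\xi'\in S^{d-1}$ (a set of two points if $d=1$). Then $z^2=\sin^2\theta+(A/k)^2\cos^2\theta$, so $z\asymp\theta+1/k$. Also $0\le\pi/2-\theta-\ell\le\arcsin(A/k)$. Consequently $Y^2\asymp k(\theta+1/k)^{1-d}e^{-2k\theta}$. In the variable $y=k\theta$ this reads
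\begin{equation}\label{nu}
Y^2d\xi\asymp\nu(y)\,dy\,d\xi',\qquad\nu(y)=\min(y,1)^{d-1}e^{-2y}.
\end{equation}
As $\zeta\ge c$ for $y\le1$, the bounds on $Y$, $\int Y^2$ and $\int Y^2\zeta^2$ follow. Finally, by \eqref{U},
$$\int_SY^2\big(|U|+|\nabla_c\zeta|^2\big)\le Cke^{-\pi k}\int_0^{\pi/2}\Big(\frac1{(\theta+1/k)^2}+k^2e^{-2k(\pi/2-\theta)}\Big)d\theta,$$
and the last integral is at most $Ck$.
\end{proof}

\begin{lemma}\label{hardy}
If $\delta=\delta(N)$ is small enough, then every $g\in C^1([0,\infty)\times S)$ that vanishes for large $t$ satisfies
$$\int\rho^2\phi_0^2g^2\le C\int\phi_0^2|\nabla_cg|^2,\qquad\int|U|\phi_0^2g^2\le\frac12\int\phi_0^2|\nabla_cg|^2.$$
\end{lemma}

\begin{proof}
By symmetry it suffices to prove this with all integrals restricted to $\xi_N>0$. For $y_0\ge2$ and $f\in C^1([0,y_0])$,
\begin{equation}\label{poin}
\int_0^{y_0}\Big(f-\int_1^2f\Big)^2\nu\le C\int_0^{y_0}(f')^2\nu.
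\end{equation}
To see this, assume that $f(1)=0$. Integration by parts gives $\int_1^{y_0}e^{-2y}f^2\le\int_1^{y_0}e^{-2y}(f')^2$. For $y<1$ we have $y^{d-1}f(y)^2\le\int_0^1s^{d-1}f'(s)^2ds$. Lastly, $(\int_1^2f)^2\le\int_1^2(f')^2$.

In the coordinates $(t,\theta,\xi')$ let $\bar g(t,\xi')=\int_1^2g(t,y/k(t),\xi')\,dy$, and put $I=\int\phi_0^2|\nabla_cg|^2$. By \eqref{nu}, \eqref{poin} and the boundedness of $k'$,
$$\int\phi_0^2(g-\bar g)^2\le Ck_0^{-2}I,\qquad\iint\frac{\bar g_t^{\,2}}{q}\,dt\,d\xi'\le CI.$$
Since $\rho^2/q=(1/Q)'$, integration by parts gives $\int_0^\infty\rho^2\bar g^2/q\le2\int_0^\infty|\bar g\bar g_t|/Q$. This implies Hardy's inequality
$$\int_0^\infty\frac{\rho^2\bar g^2}{q}\,dt\le4\int_0^\infty\frac{\bar g_t^{\,2}}{q}\,dt.$$
Now write $g^2\le2(g-\bar g)^2+2\bar g^2$, and note that $Y$ and $U$ do not depend on $\xi'$. Lemma \ref{profile} and the bound $k^2e^{-\pi k}\le\delta^2\rho^2$ give
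$$\int\rho^2\phi_0^2g^2\le CI,\qquad\int|U|\phi_0^2g^2\le C(k_0^{-2}+\delta^2)I.$$
For small $\delta$ the last factor is at most $1/2$.
\end{proof}

Fix such a $\delta$ and return to $\R^N$. Let $\Phi=|x|^{-m}\phi_0$ for $|x|\ge1$. Extend $\Phi$ and $\zeta$ smoothly to $B_1$, so that $\Phi$ is positive and even in $x_N$, while $\zeta$ is odd in $x_N$ and $|\zeta|\le1$. By Lemmas \ref{reg} and \ref{profile}, for $R=e^t\ge1$,
\begin{equation}\label{mass}
\int_{B_R}\Phi^2\le C+C\int_0^t\frac{e^{2s}}{q(s)}\,ds\le C\frac{e^{2t}}{q(t)}\le C\Psi(R).
\end{equation}
Put
$$D(g)=\int_{\R^N}\Phi^2|\nabla g|^2\,dx,\qquad\|g\|^2=\int_{[0,\infty)\times S}\rho^2\phi_0^2g^2.$$
For compactly supported $g\in H^1(\R^N)$, Lemma \ref{hardy} gives $\|g\|^2\le CD(g)$. By the Poincar\'e inequality, $D(g)$ then controls the $H^1$ norm of $g$ on each fixed ball. On the other hand,
\begin{equation}\label{infinite}
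\|\zeta\|^2\ge c\int_0^\infty\frac{q}{Q^2}=\infty.
\end{equation}

\emph{Case 1.} By Lemma \ref{profile} and \eqref{k}, $D(\zeta)\le C+C\int_0^\infty q<\infty$. Let $\sigma_n$ solve $\dv(\Phi^2\nabla\sigma_n)=0$ in $B_n$, with $\sigma_n=\zeta$ on and outside $\partial B_n$. Then $\sigma_n$ is odd in $x_N$, $|\sigma_n|\le1$, and $D(\sigma_n-\zeta)\le D(\zeta)$. A subsequence converges locally smoothly to an entire solution $\sigma$, which is odd in $x_N$ and satisfies $|\sigma|\le1$. By Fatou's lemma $\|\sigma-\zeta\|<\infty$, so $\sigma\not\equiv0$ by \eqref{infinite}. Hence $\sigma$ changes sign.

Take $\varphi=c\Phi$ with $c>0$ small. Then $\int_{B_R}\varphi^2\le\Psi(R)$ by \eqref{mass}, and \eqref{pot} holds by \eqref{cyl}, \eqref{kom} and Lemma \ref{profile}. Thus (P$_\omega$) fails.

\emph{Case 2.} Let $\chi$ be a smooth nondecreasing function of $|x|$, equal to $0$ in $B_1$ and to $1$ outside $B_2$. Define
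$$\mathcal Lg=-\dv(\Phi^2\nabla g)+\chi|x|^{-2}U\Phi^2g.$$
By \eqref{cyl}, $\mathcal L\zeta=0$ outside $B_2$. By Lemma \ref{hardy}, the quadratic form of $\mathcal L$ is at least $D/2$ on compactly supported functions. So in bounded domains the Dirichlet problem for $\mathcal L$ is uniquely solvable and the maximum principle holds. In particular, the solution of $\mathcal Lf_n=0$ in $B_n$ with boundary value $1$ is positive. By the Harnack inequality, a subsequence of $f_n/f_n(0)$ converges to a smooth entire solution $f>0$ of $\mathcal Lf=0$. (This is the usual Allegretto--Piepenbrink argument.)

For $n\ge3$ let $v_n\in H^1_0(B_n)$ solve $\mathcal Lv_n=\mathcal L\zeta$. It is odd in $x_N$. Since $\mathcal L\zeta$ has compact support, $D(v_n)\le CD(v_n)^{1/2}$. Hence $D(v_n)$ and $\|v_n\|$ are bounded, and a subsequence converges locally smoothly to a function $v$ with $\|v\|<\infty$. By oddness and interior estimates, $|v_n|\le Cx_N\le C_2\zeta$ on $\partial B_2\cap\{x_N>0\}$, with $C_2$ independent of $n$. The maximum principle gives $|v_n|\le C_2\zeta$ in $\{2<|x|<n,\ x_N>0\}$. Therefore $g=\zeta-v$ is a bounded solution of $\mathcal Lg=0$, odd in $x_N$, and $g\not\equiv0$ by \eqref{infinite}.

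Set $\varphi=\Phi f$ and $\sigma=cg/f$. Then $\sigma$ changes sign, and
$$\dv(\varphi^2\nabla\sigma)=c\dv\big(\Phi^2(f\nabla g-g\nabla f)\big)=0.$$
Since $\varphi\sigma=c\Phi g$, estimate \eqref{mass} gives \eqref{growth} for small $c>0$. Finally $V=\Delta\Phi/\Phi+\chi|x|^{-2}U$, so
\begin{equation}\label{Vk}
|x|^2|V|\le k^2+C(N)\quad\text{for }|x|\ge1.
\end{equation}
With \eqref{kom} this gives \eqref{pot}. So (P$_\omega$) fails in this case as well. \qed

\section{Proofs of Theorem \ref{explicit} and Corollary \ref{cor}}

\noindent\textbf{Proof of Theorem \ref{explicit}.}
Lemma \ref{upper} gives iii)$\Rightarrow$i), and i)$\Rightarrow$ii) is clear. It remains to construct the examples when $T(1)<\infty$. Take $\omega(r)=1+\log(1+\log r)$. Then $K(\infty)<\infty$, so Lemma \ref{reg} applies.

If $N\ge2$, use the pair from Case 1 above. Its potential tends to zero by \eqref{pot}. By Lemma \ref{profile}, \eqref{kom} and the bound $q(t)\ge q(0)e^{-t/4}$,
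$$\varphi(x)\le C|x|^{-m+1/8}(1+\log|x|)^{d/2}\quad\text{for }|x|\ge1.$$
The right side tends to zero if $N\ge3$.

If $N=1$, let $\varphi$ be smooth, positive and even, with $\varphi^2=|x|/q(\log|x|)$ for $|x|\ge1$. Then $\varphi^{-2}$ is integrable, and $\sigma(x)=\int_0^x\varphi^{-2}\big/\int_0^\infty\varphi^{-2}$ solves \eqref{equ}. By \eqref{q}, $V=O(|x|^{-2})$. As in \eqref{mass}, $\int_{-R}^R\varphi^2\le C\Psi(R)$, and it suffices to multiply $\varphi$ by a small constant. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
a) If $K$ is bounded, condition ii) of Theorem \ref{general} says that $T(1)=\infty$, which is equivalent to (P). If $K$ is unbounded, let $\Psi=R^2(1+K)^2e^{\pi\omega/2}/\omega$. This function is increasing and $T=1/(1+K)$. So it has (P$_\omega$) but not (P).

b) Here $K(R)=e^{-\pi/2}\log R$. If $\Psi(R)\ge cR^{2+\varepsilon}$ for some $c,\varepsilon>0$, then $T(R)\le CR^{-\varepsilon}$, and (P$_\omega$) fails. Otherwise, for each $\varepsilon>0$ there are $R_n\to\infty$ with $\Psi(R_n)\le R_n^{2+\varepsilon}$. Then $T(R_n/2)\ge\frac38R_n^{-\varepsilon}$, and (P$_\omega$) holds.

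c) Let $M$ be large in terms of $N$. If $|V|\le M^2|x|^{-2}$ for $|x|\ge1$, then \eqref{step} holds with $k_j=M+1$. So a nonconstant $\sigma$ satisfies $\liminf_{R\to\infty}\log E(R)/\log R\ge cMe^{-\pi M/2}$. If $\int_{B_R}(\varphi\sigma)^2=O(R^\gamma)$ with $\gamma>2$, Lemma \ref{upper} gives $E(R)=O(R^{\gamma-2})$. This proves the lower bound.

For the upper bound, carry out the construction of Case 2 with
$$k\equiv M-1,\qquad\varepsilon=\delta^{-1}ke^{-\pi k/2}\le1/4,\qquad q(t)=e^{-\varepsilon t}.$$
Then $\rho\equiv\varepsilon$, so \eqref{q} and the second line of \eqref{k} hold. Together with the finiteness of $Q$, this is all that Lemmas \ref{profile} and \ref{hardy} and the construction of $f$ and $g$ require. The resulting $\sigma$ is not constant. We have $\int_{B_R}(\varphi\sigma)^2=O(R^{2+\varepsilon})$ by the first two inequalities in \eqref{mass}, and $|x|^2|V|\le M^2$ for $|x|\geq1$ by \eqref{Vk}. \qed

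\begin{remark}
The gain in Theorem \ref{general} requires both $N\ge2$ and the equality \eqref{equ}. In the remaining cases, the condition $T(1)=\infty$ is necessary even when $V=O(|x|^{-2})$. For $N=1$ this was shown above. For \eqref{ine} with $N\ge2$ and $T(1)<\infty$, let $\varphi>0$ be smooth and radial, with $\varphi=r^{-m}q(\log r)^{-1/2}$ for $r=|x|\ge1$. Define a radial $\sigma$ by $\sigma(0)=1$ and $r^{N-1}\varphi^2\sigma'=\chi$, with $\chi$ as in Case 2. Then $\sigma$ is positive, bounded and nonconstant, \eqref{ine} holds, and $V=O(|x|^{-2})$. As in \eqref{mass}, a small multiple of $\sigma$ satisfies \eqref{growth}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, \emph{On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001), 9--33.

\bibitem{AC} L. Ambrosio, X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

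\bibitem{B} M. T. Barlow, \emph{On the Liouville property for divergence form operators}, Canad. J. Math. 50 (1998), 487--496.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{CMR} G. Catino, D. D. Monticelli, A. Roncoroni, \emph{Quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}, arXiv:2606.14513.

\bibitem{CF} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, \emph{Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194.

\bibitem{GG} N. Ghoussoub, C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{K} L. Karp, \emph{Subharmonic functions on real and complex manifolds}, Math. Z. 179 (1982), 535--554.

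\bibitem{LL} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, \emph{Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680.

\bibitem{M} A. Moradifam, \emph{Sharp counterexamples related to the De Giorgi conjecture in dimensions $4\le n\le8$}, Proc. Amer. Math. Soc. 142 (2014), 199--203.

\bibitem{MO} L. Moschini, \emph{New Liouville theorems for linear second order degenerate elliptic equations in divergence form}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 11--23.

\bibitem{NSS} A. Nowak, P. Sj\"ogren, T. Z. Szarek, \emph{Sharp estimates of the spherical heat kernel}, J. Math. Pures Appl. 129 (2019), 23--33.

\bibitem{O} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint (2026), github.com/openai/math.

\bibitem{P} Y. Pinchover, \emph{On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 313--341.

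\bibitem{S} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. 456 (1994), 173--196.

\bibitem{V0} S. Villegas, \emph{A simple proof of the optimal power in Liouville theorems}, arXiv:2003.04400.

\bibitem{V} S. Villegas, \emph{Sharp Liouville theorems}, arXiv:2003.09289.

\end{thebibliography}

\end{document}
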